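# Mumford's fake projective plane as a Shimura surface: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato identified Mumford's fake projective plane with the components of a unitary Shimura surface. We give a shorter proof, based on the observation that the centre of the group permutes the components simply transitively. The proof gives more: Mumford's plane is, already over $\mathbb Q_2$, a geometrically connected Shimura surface defined over $\mathbb Q(\sqrt{-7})$. It also shows that the level in Kato's preprint must be enlarged by one element, which his proof assumes it contains. Without that element, the components are étale triple covers of Mumford's plane.

## 1. Introduction

**Previous work.** Mumford [Mu] constructed a fake projective plane $X_{\rm Mum}$ over $\mathbb Q_2$. Kato [Ka, Theorem 4.3] wrote down a unitary Shimura surface with reflex field $K=\mathbb Q(\sqrt{-7})$ and stated the following.

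> **(K1)** Its canonical model has exactly three geometrically connected components. They are defined over $L=\mathbb Q(\zeta_7)$ and permuted by $\operatorname{Gal}(L/K)$.
>
> **(K2)** Each component $S$ satisfies $S\otimes_L\mathbb Q_2(\zeta_7)\cong X_{\rm Mum}\otimes_{\mathbb Q_2}\mathbb Q_2(\zeta_7)$.

His proof, reused for other surfaces in [KO], is the only one I know. It starts from the general $p$-adic uniformization theorem of Rapoport–Zink [RZ] and Varshavsky [V1, V2]. It then needs a Galois cocycle exhibiting an inner form, Kottwitz's Hasse principle, a comparison of local discriminants, and a descent datum on a formal model. The later classification [PY, CS] describes all complex fake projective planes as arithmetic ball quotients, but does not address (K1) or (K2).

**A necessary correction.** Kato defines a compact level $C$. His proof asserts that $C$ contains an element written $(\Pi,\Pi^{-1})$, which we call $w$. But $\Pi$ is a uniformizer, so $w$ lies in no compact subgroup. We show that **(K2) is false for $C$ as printed**. We prove (K1) and (K2) in full for $C^+=\langle C,w\rangle$, the smallest enlargement for which his assertion holds. We also prove (K1) for $C$ and identify its components. These comments concern the 1999 preprint; I have not seen the journal version.

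**What is new.** Besides the correction, the field of definition drops from $L$ to $K$, and the isomorphism is obtained over $\mathbb Q_2$.

The simplification is that the Shimura surface is the product of $\operatorname{Spec}L$ with its quotient by the centre. So there is only one connected surface to identify, and no descent datum to compute. Passing to this quotient also removes the central twist between Kato's Shimura datum and Varshavsky's. We can therefore use Varshavsky's form of the uniformization theorem, whose hypotheses are purely local, and need neither the cocycle nor the Hasse principle. No discriminants are compared, because the rank is odd.

Like Kato, we quote Mumford's construction, the general uniformization theorem and Deligne's description of components. No result of [Ka] is used.

## 2. The data and the theorem

Put
$$\zeta=e^{2\pi i/7},\qquad \lambda=\zeta+\zeta^2+\zeta^4,\qquad s=\lambda-\bar\lambda=\sqrt{-7},\qquad \mu=\lambda/\bar\lambda .$$
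Then $2=\lambda\bar\lambda$, and we identify $K_\lambda$ with $\mathbb Q_2$. The prime $\lambda$ is inert in $L$, with Frobenius $\sigma:\zeta\mapsto\zeta^2$. Thus $F=L_\lambda=\mathbb Q_2(\zeta)$ is the unramified cubic extension of $\mathbb Q_2$. We write $\mathbb A_f^2$ for the finite adeles of $\mathbb Q$ away from $2$.

### Mumford's surface

Let $I$ be the $\mathbb Q$-group of similitudes of the definite hermitian form $\langle x,y\rangle=\operatorname{tr}_{L/K}(x\bar y)$ on $L$. The multiplier of a similitude is denoted by $c$.

Let $e:\mathcal O_L\to\mathbb F_7$ be reduction modulo $1-\zeta$. Each $\operatorname{tr}_{L/K}\zeta^i$ is $3$, $\lambda$ or $\bar\lambda$, and all three are congruent to $3$ modulo $s$. Hence
$$\langle x,y\rangle\equiv 3\,e(x)e(y)\pmod s. \tag{1}$$
The radical of the reduced form is therefore the plane $N=(1-\zeta)\mathcal O_L/s\mathcal O_L$. Fix a Sylow $2$-subgroup $P$ of $\mathrm{GL}(N)$. Its elements have determinant $\pm1$.

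For $\ell\ne2,7$, let $C_\ell\subset I(\mathbb Q_\ell)$ be the stabilizer of $\mathcal O_L\otimes\mathbb Z_\ell$. Let $C_7$ consist of the elements that stabilize $\mathcal O_L\otimes\mathbb Z_7$ and act on $N$ through $P$. Put
$$C^2=\prod_{\ell\ne2}C_\ell,\qquad \widetilde\Gamma=\{\gamma\in I(\mathbb Q)\cap C^2: c(\gamma)=1\}.$$

Let $\Gamma$ be the image of $\widetilde\Gamma$ in $\mathrm{PGL}(L\otimes_KK_\lambda)=\mathrm{PGL}_3(\mathbb Q_2)$. Let $\Omega$ be Drinfeld's space, the complement of the $\mathbb Q_2$-rational lines in $\mathbb P^2$. Mumford [Mu] proved that $\Gamma$ is a torsion-free cocompact lattice, and that $\Gamma\backslash\Omega=X_{\rm Mum}^{\rm an}$ for a fake projective plane $X_{\rm Mum}$.

### Kato's Shimura surface

Let $D=L\oplus L\Pi\oplus L\Pi^2$, where $\Pi^3=\mu$ and $\Pi z=z^\sigma\Pi$ for $z\in L$. It has an involution given by $z^*=\bar z$ and $\Pi^*=\Pi^{-1}$. Put
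$$b=s-\bar\lambda\Pi+\bar\lambda\Pi^2,\qquad g^\bigstar=bg^*b^{-1}.$$
Let $G$ be the $\mathbb Q$-group of those $g\in D^\times$ with $c(g)=gg^\bigstar\in\mathbb G_m$. The following lemma is needed to define the Shimura datum and the level.

**Lemma 1.**

1. $D$ has invariants $1/3$ at $\lambda$ and $-1/3$ at $\bar\lambda$, and splits elsewhere.
2. The involution $\bigstar$ has signature $(2,1)$.
3. Over $\mathbb A_f^2$, the pair $(D,\bigstar)$ is $K$-linearly isomorphic to $\operatorname{End}_K(L)$ with its adjoint involution.

*Proof.* 1. At a prime $v$ above $2$, the automorphism $\sigma$ is the Frobenius, so the invariant is $v(\mu)/3$. At primes not dividing $14$, the element $\mu$ is a unit and $L/K$ is unramified, so $D$ splits. The invariants sum to zero, so $D$ splits at $s$ too.

2. Identify $D\otimes\mathbb R$ with $M_3(\mathbb C)$ so that $L$ is diagonal and $\Pi$ is monomial with entries $1,1,\mu$. Then $*$ is the conjugate transpose. For $\beta=\bar\lambda\Pi$ we have
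$$b=s+\beta^*-\beta,\qquad \beta\beta^*=2,\qquad \beta^3=2\bar\lambda .$$
Hence $(b-s)^3+6(b-s)=2s$, and the hermitian element $t=b/s$ satisfies $7t^3-21t^2+15t+1=0$. This is its characteristic equation, since $t\notin K$ and $D$ is a division algebra. The trace is positive and the determinant is negative, so exactly one eigenvalue is negative.

3. For odd $\ell$, both algebras are $M_3(K\otimes\mathbb Q_\ell)$, and both involutions come from hermitian forms. Such forms are classified by their determinant modulo norms [Ja]. Scaling a form of rank $3$ by its determinant $d$ leaves the involution unchanged and makes the determinant $d^4$, which is a norm. So the involutions are isomorphic. For almost all $\ell$, both forms are unimodular over the unramified ring $\mathcal O_K\otimes\mathbb Z_\ell$, hence integrally isometric. The local isomorphisms can therefore be chosen to form an adelic one. ∎

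Fix any isomorphism as in part 3, and use it to identify $G(\mathbb A_f^2)$ with $I(\mathbb A_f^2)$. It respects scalars, multipliers and reduced norms. At $2$, the map $g\mapsto(g_\lambda,c(g))$ identifies $G(\mathbb Q_2)$ with $D_\lambda^\times\times\mathbb Q_2^\times$. Put
$$C_2=\mathcal O_{D_\lambda}^\times\times\mathbb Z_2^\times,\qquad C=C_2C^2,\qquad w=(\Pi,1),\qquad C^+=\langle C,w\rangle .$$
Here $C_2$ is the unique maximal compact subgroup of $G(\mathbb Q_2)$, so $C$ is Kato's level. The element $w$ is his $(\Pi,\Pi^{-1})$ in our coordinates. It normalizes $C$, and $w^3$ is central.

In a basis where the hermitian form at infinity is $\operatorname{diag}(1,1,-1)$, put $h(z)=\operatorname{diag}(z,z,\bar z)$. The conjugacy class of $h$ is the complex $2$-ball $B$, and the reflex field is $K$. Let $\mathrm{Sh}_C$ be the canonical model of
$$G(\mathbb Q)\backslash B\times G(\mathbb A_f)/C .$$
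We shall see that $w$ acts on it with order $3$. The model at level $C^+$ is $\mathrm{Sh}_{C^+}=\mathrm{Sh}_C/\langle w\rangle$.

The images of $C$ and $C^+$ in $G^{\rm ad}(\mathbb A_f)$ are both compact and open. Let $\widetilde Y$ and $Y$, respectively, be the canonical models over $K$ of the Shimura surfaces for $G^{\rm ad}$ at these levels. Thus $Y=\widetilde Y/\langle w\rangle$.

**Theorem.**

**(a)** *The surfaces $\widetilde Y$ and $Y$ are geometrically connected, and as $K$-schemes*
$$\mathrm{Sh}_C\cong\widetilde Y\otimes_KL,\qquad \mathrm{Sh}_{C^+}\cong Y\otimes_KL .$$

**(b)** *There is an isomorphism $Y\otimes_KK_\lambda\cong X_{\rm Mum}$ over $\mathbb Q_2$.*

**(c)** *The map $\widetilde Y\to Y$ is an étale cyclic cover of degree $3$.*

**Corollary.** *Statements* (K1) *and* (K2) *hold for $\mathrm{Sh}_{C^+}$. Its complex components are fake projective planes and arithmetic ball quotients. For $\mathrm{Sh}_C$, statement* (K1) *holds and* (K2) *fails.*

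*Proof.* By (a), $\mathrm{Sh}_{C^+}\otimes_KL$ consists of three copies of $Y_L$, permuted simply transitively by $\operatorname{Gal}(L/K)$. The same holds for $\mathrm{Sh}_C$ with $\widetilde Y_L$. Extending scalars in (b) to $F$ gives (K2) for $C^+$. Being a fake projective plane is unaffected by field extension, and $Y(\mathbb C)$ is an arithmetic ball quotient by construction. By (c), the components of $\mathrm{Sh}_C$ have $c_1^2=27$, whereas $c_1^2(X_{\rm Mum})=9$. ∎

## 3. The quoted results

**(D) Canonical models** ([De, 2.7, §3, 5.4]; see also [Mi, §§5, 12, 13]). Hecke operators and the maps induced by morphisms of Shimura data are defined over the reflex field of the source.

Suppose that $G^{\rm der}$ is simply connected, let $\vartheta:G\to T=G/G^{\rm der}$ be the quotient map, and suppose that $T(\mathbb R)$ is connected. Then $\vartheta$ identifies the set of geometric components of $\mathrm{Sh}_C$ with
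$$T(\mathbb Q)\backslash T(\mathbb A_f)/\vartheta(C).$$
An element $g$ normalizing $C$ acts on this set by translation by $\vartheta(g)$. The Galois group acts through Artin reciprocity and the reflex norm of $\vartheta\circ h$.

**(V) Uniformization** ([V1, Main Theorem (a) with $n=0$, and 1.4.1]; [V2, §2]). We state it for our field, prime and degree. Take two central simple $K$-algebras of degree $3$ with involutions of the second kind, with similitude groups $G$ and $I$. Assume that:

- the first has signature $(2,1)$ and invariant $1/3$ at $\lambda$;
- the second is definite and split at $\lambda$;
- the two are identified over $\mathbb A_f^2$.

Put $E=\mathbb Q_2^\times\times I(\mathbb A_f^2)$, so that $G(\mathbb A_f)=D_\lambda^\times\times E$ and $I(\mathbb A_f)=\mathrm{GL}_3(\mathbb Q_2)\times E$. Put $h'(z)=\operatorname{diag}(1,1,\bar z/z)$. Then, for compact open $J\subset E$, there are Hecke-equivariant isomorphisms of $\mathbb Q_2$-analytic spaces
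$$\Big(\mathrm{Sh}_{\mathcal O_{D_\lambda}^\times\times J}(G,h')\otimes_KK_\lambda\Big)^{\rm an}\;\cong\; I(\mathbb Q)\big\backslash\Big((\Omega\,\widehat\otimes\,\breve{\mathbb Q}_2)\times E/J\Big). \tag{2}$$

Here $\breve{\mathbb Q}_2$ is the completed maximal unramified extension of $\mathbb Q_2$. An element $g\in\mathrm{GL}_3(\mathbb Q_2)$ acts naturally on $\Omega$, and by $\mathrm{Fr}^{\pm v(\det g)}$ on $\breve{\mathbb Q}_2$. A Hecke operator $d\in D_\lambda^\times$ acts only on $\breve{\mathbb Q}_2$, by $\mathrm{Fr}^{\pm v(\operatorname{Nrd}d)}$. The two signs are fixed by conventions and play no role below.

Lemma 1 verifies the hypotheses of (V) for our groups.

## 4. Proof of the theorem

Both $G$ and $I$ have centre $Z=\operatorname{Res}_{K/\mathbb Q}\mathbb G_m$. Following Kato, define on each of them a homomorphism to $Z$ by
$$\vartheta(g)=\operatorname{Nrd}(g)/c(g).$$
Since $\operatorname{Nrd}(g)\,\overline{\operatorname{Nrd}(g)}=c(g)^3$, we have
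$$\vartheta\bar\vartheta=c,\qquad\qquad \vartheta(z)=z^2/\bar z\quad(z\in Z). \tag{3}$$
So $\vartheta$ is surjective, and its kernel is the special unitary group, which is the simply connected derived group. Put
$$U=\{u\in\widehat{\mathcal O}_K^\times : u\equiv\pm1 \bmod s\}.$$
Conjugation is trivial modulo $s$, so
$$z/\bar z\in U\qquad\text{for all } z\in\widehat{\mathcal O}_K^\times. \tag{4}$$

**Lemma 2.** *The group $U$ lies in $C$, consists of norms from $\widehat{\mathcal O}_L^\times$, and equals $\vartheta(C)$.*

*Proof.* We have $U\subset C$ because $-1\in P$.

By compactness, $\vartheta(C)\subset\widehat{\mathcal O}_K^\times$. Let $g\in C_7$ act on $\mathcal O_L/(1-\zeta)=\mathbb F_7$ by $a$. Modulo $s$ we have $\det g\equiv\pm a$, and $c(g)\equiv a^2$ by (1). Hence $\vartheta(g)\equiv\pm a^{-1}$. Now $\vartheta\bar\vartheta=c$ gives $a^4=1$, so $a=\pm1$. Thus $\vartheta(C)\subset U$.

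Conversely, let $u\in U$. Then $u=N_{L/K}(y)$ for some $y\in\widehat{\mathcal O}_L^\times$. Away from $7$, this holds because $L/K$ is unramified. At $7$, take for $y_7$ a cube root of $u_7$ in $U_7$, which exists because $U_7$ is $\{\pm1\}$ times a pro-$7$ group. The unit $x=u\bar y/y$ satisfies
$$x\bar x=u\bar u,\qquad N_{L/K}(x)=u^2\bar u,\qquad x_7\in U_7 .$$
For odd $\ell$, multiplication by $x_\ell$ is therefore an element of $C_\ell$ with $\vartheta=u_\ell$. At $2$, take $(x_\lambda,u_2\bar u_2)\in C_2$. Its image under $\vartheta$ has $\lambda$-component $u_\lambda$ and norm $u_2\bar u_2$, so it equals $u_2$. ∎

### Proof of (a)

The field $K$ has class number one and units $\pm1$, so
$$A:=Z(\mathbb A_f)/K^\times U=\widehat{\mathcal O}_K^\times/U=\mathbb F_7^\times/\{\pm1\}$$
has order $3$. Since $U$ consists of norms, the Artin map induces an isomorphism $A\cong\operatorname{Gal}(L/K)$. The group $A$ plays two roles.

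*It is the set of components.* This follows from (D) and $\vartheta(C)=U$. Since $\vartheta(h(z))=z$, the reflex norm is the identity. Hence the $K$-scheme of components of $\mathrm{Sh}_C$ is $\operatorname{Spec}L$.

*It acts on $\mathrm{Sh}_C$.* The action is by central Hecke operators, and is well defined because $U\subset C$. By Hilbert's Theorem 90, the map $G\to G^{\rm ad}$ is onto on rational and adelic points. Hence $\mathrm{Sh}_C/A=\widetilde Y$.

A unit $z\in\widehat{\mathcal O}_K^\times$ translates the set of components by $\vartheta(z)=z\cdot(z/\bar z)$. By (4), this is the class of $z$ in $A$. So **$A$ permutes the components simply transitively**. It follows that $\widetilde Y$ is geometrically connected, and that the natural $K$-morphism
$$\mathrm{Sh}_C\longrightarrow\widetilde Y\times_K\operatorname{Spec}L \tag{5}$$
is an isomorphism, since it is one over $\mathbb C$.

Finally, $\operatorname{Nrd}\Pi=\mu$ and $c(w)=1=\mu\bar\mu$. So $\vartheta(w)$ is the idele equal to $\mu$ above $2$ and to $1$ elsewhere. It lies in $K^\times U$, because $\mu$ is a unit away from $2$ and $\mu\equiv1\bmod s$. Thus $w$ acts trivially on the factor $\operatorname{Spec}L$ in (5). Dividing by $w$ gives $\mathrm{Sh}_{C^+}\cong Y\otimes_KL$. The surface $Y$ is geometrically connected, being a quotient of $\widetilde Y$. ∎

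### Proof of (b) and (c)

Since $h'(z)=h(z)/z$, the two Shimura data have the same adjoint datum. So $\widetilde Y$ is also the quotient of $\mathrm{Sh}_C(G,h')$ by the centre. Take $J=\mathbb Z_2^\times\times C^2$ in (2), and divide both sides by
$$Z(\mathbb A_f)=K_\lambda^\times\times\mathbb Q_2^\times\times Z(\mathbb A_f^2).$$
The factor $K_\lambda^\times$ acts through the powers of $\mathrm{Fr}^3$, whose fixed field is $F$. Writing $\Omega_F=\Omega\otimes_{\mathbb Q_2}F$, we obtain
$$(\widetilde Y\otimes_K K_\lambda)^{\rm an}\cong I(\mathbb Q)\big\backslash\Big(\Omega_F\times I(\mathbb A_f^2)/Z(\mathbb A_f^2)C^2\Big). \tag{6}$$
The operator $w$ acts on the right-hand side by a generator of $\operatorname{Gal}(F/\mathbb Q_2)$.

The left-hand side is connected by (a). Hence $I(\mathbb Q)$ acts transitively on the discrete factor in (6).

We claim that the stabilizer of the identity coset is $K^\times\widetilde\Gamma$. It clearly contains this group. Conversely, let $\gamma\in I(\mathbb Q)$ equal $zg$, with $z\in Z(\mathbb A_f^2)$ and $g\in C^2$. After multiplying $\gamma$ by an element of $K^\times$, we may assume that $z$ is a unit. Rescale $\gamma$ by $\vartheta(\gamma)\in K^\times$, as Kato does. By (3), the element
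$$\gamma/\vartheta(\gamma)=(\bar z/z)\,\vartheta(g)^{-1}g$$
has multiplier $1$. By (4) and Lemma 2, it lies in $C^2$. So it belongs to $\widetilde\Gamma$, which proves the claim. In particular, omitting the condition $c=1$ from the definition of $\widetilde\Gamma$, as in [Ka], does not change $\Gamma$.

Scalars act trivially on $\Omega_F$, so (6) becomes
$$(\widetilde Y\otimes_K K_\lambda)^{\rm an}\cong\Gamma\backslash\Omega_F .$$
Dividing by $w$ gives
$$(Y\otimes_K K_\lambda)^{\rm an}\cong\Gamma\backslash\Omega=X_{\rm Mum}^{\rm an}.$$
Both varieties are projective, so GAGA gives (b).

The group $\Gamma$ acts freely on $\Omega$. So the pullback of $\Gamma\backslash\Omega_F\to\Gamma\backslash\Omega$ along the covering $\Omega\to\Gamma\backslash\Omega$ is $\Omega_F\to\Omega$, which is étale and cyclic of degree $3$. This gives (c). ∎

## 5. Remarks

**Where the factor 3 was lost.** The decomposition into quotients of $\Omega$ in the proof of [Ka, Theorem 4.3] omits the factor $G(\mathbb Q_2)/C_2\cong\mathbb Z^2$. That factor cuts $\Gamma$ down to the subgroup preserving the types of the vertices of the building. This subgroup has index $3$, because $\Gamma$ is vertex-transitive [Mu]. The operator $w$ is the analogue of the Atkin–Lehner involution in the Čerednik–Drinfeld theorem.

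**A check of the correction over $\mathbb C$.** On $G(\mathbb Q)\cap C$, the map $\vartheta$ takes values in $K^\times\cap U=\{\pm1\}$. So, up to sign, this lattice lies in the special unitary group. There it has index $[\mathrm{SL}_2(\mathbb F_7):P\cap\mathrm{SL}_2(\mathbb F_7)]=21$ in a principal arithmetic subgroup of orbifold Euler number $3/7$ (see [PY] and [Dz, §3]). A component of $\mathrm{Sh}_C$ thus has Euler number $9$, not $3$, in agreement with (c).

**Conventions in the definition of $X_{\rm Mum}$.** The elements $\zeta,\sigma,2\in I(\mathbb Q)$ preserve $\mathcal O_L[1/2]$. They generate a subgroup of order $63$ in $\mathrm{GL}(N)$, a group of order $63\cdot32$. That subgroup permutes the Sylow $2$-subgroups transitively, so the conjugacy class of $\Gamma$ does not depend on $P$.

Complex conjugation on $L$ merely changes $P$, while it exchanges $L\otimes_KK_\lambda$ with its dual $L\otimes_KK_{\bar\lambda}$. Hence $\Gamma$ is conjugate to its inverse transpose. It is therefore immaterial whether matrices act on rows or columns, and whether $\mathbb P^2$ parametrizes lines or hyperplanes.

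**Sharpness.** No fake projective plane is isomorphic to its complex conjugate [KK, Theorem 5.1]. So $Y_{\mathbb C}$ cannot be defined over $\mathbb Q$. For the same reason, the place $\lambda$ in (b) and (K2) cannot be replaced by $\bar\lambda$.
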